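\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sP}{\mathscr P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}

\begin{center}
\Large \textbf{Replication of Sensitivity in Coupled Systems with Arbitrary Gain and Delay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

\noindent
A quasilinear system with delay is known to replicate the sensitivity of a system that drives it, provided that the delayed feedback is weak enough to make the response unique and stable. We remove this restriction for a class of drives that includes the Lorenz attractor and horseshoes. If a dissipative coupling has a H\"older continuous derivative and distinguishes the inputs, then the family of all bounded responses is sensitive, whatever the gain and the delay. For couplings that are only Lipschitz the statement is false, and we find the optimal bound on the gain. We also find the optimal bound for an arbitrary sensitive drive.

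\vspace{0.2cm}
\noindent \textbf{Keywords:} Replication of chaos; Sensitivity; Systems with delay; Unidirectional coupling; Multiplicative ergodic theorem

\vspace{0.2cm}
\noindent \textbf{2020 Mathematics Subject Classification:} 34K23; 34K13; 37D25; 37D45

\section{Introduction}

Strong delayed feedback can give a system several coexisting regimes and instabilities of its own. When such a system is driven by a chaotic signal, it need not synchronize with the drive, and one input may have many bounded responses. The question studied here is whether these responses still inherit the sensitivity of the drive.

We consider a \textit{generator}
\begin{equation} \label{gen}
x'(t)=F(t,x(t))
\end{equation}
and a \textit{replicator}
\begin{equation} \label{rep}
y'(t)=Ay(t)+G(t,x(t),y(t-\tau)).
\end{equation}
Here $F:\R\times\R^m\to\R^m$ and $G:\R\times\R^m\times\R^n\to\R^n$ are continuous, $\tau>0$, and $\|e^{At}\|\le Ke^{-\omega t}$ for $t\ge0$, where $K\ge1$ and $\omega>0$.

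The replication problem and its terminology are due to Akhmet and Fen \cite{AF}, who treated equations without delay. Fen and Tokmak Fen \cite{FF} proved that the solutions of (\ref{rep}) bounded on the real axis replicate the sensitivity and the period-doubling cascade of (\ref{gen}). Besides boundedness and Lipschitz conditions, they assume that
\begin{equation} \label{old}
2KL_3e^{\omega\tau/2}<\omega,
\end{equation}
where the \textit{gain} $L_3$ is the Lipschitz constant of $G$ in $y$. The permitted gain thus decreases exponentially with the delay.

We replace (\ref{old}) as follows. A generator will be called \textit{exponentially sensitive} if, roughly speaking, typical solutions have diverging neighbors on their unstable manifolds. The Lorenz attractor and horseshoes have this property.
\begin{itemize}
\item For an exponentially sensitive generator and a coupling of class $C^{1+\alpha}$, no restriction on the gain or on the delay is needed (Theorem \ref{main}). This is the main result.
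\item For a generator that is exponentially sensitive with rate $\chi$ and a Lipschitz coupling, it suffices that $KL_3<(\omega+\chi)e^{\chi\tau}$ (Theorem \ref{lip}). This bound increases with the delay, and replication can fail at equality (Theorem \ref{cex1}).
\item For an arbitrary sensitive generator, it suffices that $KL_3<\omega$ (Theorem \ref{uni}, which contains \cite[Theorem 3.1]{FF}). Replication can fail at equality even for a $C^\infty$ coupling (Theorem \ref{cex2}).
\end{itemize}
In particular, the main theorem becomes false if either its smoothness assumption is weakened to a Lipschitz condition or exponential sensitivity is weakened to sensitivity.

The proofs in \cite{AF,FF}, like the later results on asymptotically unpredictable solutions in \cite{FF24}, work with a unique bounded response. The closest result without uniqueness that we know is due to Fen \cite{Fen17}, who proved sensitivity of a driven Lorenz system in the absence of generalized synchronization. There, solutions are considered for $t\ge0$, and the second solution may start at any nearby point of an invariant region, so only divergence has to be proved. In the replication problem the second solution must be bounded on the whole axis, and its existence is the main difficulty. It is also standard that sensitivity lifts through semi-open factor maps (see \cite{AG} for this circle of ideas). The projection from responses to inputs is not semi-open in general, as the systems of Section \ref{secopt} show.

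We construct the second solution by a version of the Lyapunov--Perron method used for unstable manifolds in nonuniformly hyperbolic dynamics \cite{Ru79,Ru82,GR}. The linear step, Lemma \ref{linear}, is akin to the known relation between tempered dichotomies and admissibility \cite{DZZ}. It requires no hyperbolicity of the replicator. The elementary Theorem \ref{uni} rests on the principle that a unique response depends continuously on the input, which is familiar in reservoir computing \cite{Man,OR}.

Section \ref{secpre} contains the assumptions and the basic properties of responses. The three replication theorems are proved in Section \ref{secsen}, and their optimality in Section \ref{secopt}. Periodic responses are treated in Section \ref{secpd}. Sections \ref{secex} and \ref{seccon} contain examples and concluding remarks.

\section{Preliminaries} \label{secpre}

The functions $F$ and $G$ are assumed to be $T$-periodic in $t$. We use the Euclidean norm and the associated operator norm. Sets of functions on $\R$ carry the topology of uniform convergence on compact intervals, and $\sigma$ is the shift, $(\sigma x)(t)=x(t+T)$.

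Fix a compact set $\Lambda\subset\R^m$ and a nonempty closed set $\sA$ of solutions $x:\R\to\Lambda$ of (\ref{gen}) such that $\sigma\sA=\sA$. One may take all solutions that stay in $\Lambda$, as in \cite{FF}. By the Arzel\`a--Ascoli theorem, $\sA$ is a compact metrizable space.

The elements of $\sA$ are called \textit{inputs}. A \textit{response} to $x\in\sA$ is a solution of (\ref{rep}) that is defined and bounded on $\R$. We put
$$
\sP=\{(x,y):\ x\in\sA,\ y \text{ is a response to } x\},\qquad \sB=\{y:\ (x,y)\in\sP \text{ for some } x\}.
$$
Under the assumptions of \cite{FF}, $\sB$ is the family considered there.

The conditions below are understood to hold for all $t\in\R$, $x,\widetilde x\in\Lambda$ and $y,\widetilde y\in\R^n$.
\begin{enumerate}
\item[\bf (D1)] $\|F(t,x)-F(t,\widetilde x)\|\le L_F\|x-\widetilde x\|$ for some $L_F>0$.
\item[\bf (D2)] $\|G(t,x,y)\|\le M_G+\ell\|y\|$ for some $M_G>0$ and $0\le\ell<\omega/K$.
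\item[\bf (D3)] Two different inputs have no common response.
\item[\bf (D4)] $\|G(t,x,y)-G(t,\widetilde x,y)\|\le L_2\|x-\widetilde x\|$ for some $L_2>0$.
\item[\bf (D5)] $\|G(t,x,y)-G(t,x,\widetilde y)\|\le L_3\|y-\widetilde y\|$ for some $L_3>0$.
\item[\bf (D6)] The derivative $D_yG$ exists and is continuous. For some $\alpha\in(0,1]$, both $G$ and $D_yG$ are $\alpha$-H\"older continuous in $(x,y)$ on bounded subsets of $\Lambda\times\R^n$, uniformly in $t$.
\end{enumerate}

The main theorem uses (D1)--(D3) and (D6). Condition (D2) holds for every bounded $G$, whatever its gain, and it also follows from (D5) when $KL_3<\omega$. The hypotheses of \cite{FF} are (D1), (D2) with $\ell=0$, (D4), (D5), inequality (\ref{old}), and
\begin{equation} \label{lower}
\|G(t,x,y)-G(t,\widetilde x,y)\|\ge L_1\|x-\widetilde x\|\quad\text{for some } L_1>0.
\end{equation}
Inequality (\ref{lower}) implies (D3), because a common response $y$ to $x$ and $\overline x$ satisfies $G(t,x(t),y(t-\tau))=G(t,\overline x(t),y(t-\tau))$ for all $t$.

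By (D1) and the Gronwall inequality, any two inputs satisfy
\begin{equation} \label{gron}
\|x(t)-\overline x(t)\|\le e^{L_F|t-s|}\|x(s)-\overline x(s)\|,\qquad t,s\in\R.
\end{equation}
Let $M_0=KM_G/(\omega-K\ell)$ and $M_1=(\|A\|+\ell)M_0+M_G$.

\begin{lemma} \label{basic}
Let (D2) hold. Every bounded solution of (\ref{rep}) on $(-\infty,0]$ extends to a response. Every response satisfies $\|y(t)\|\le M_0$, $\|y'(t)\|\le M_1$ and
\begin{equation} \label{int}
y(t)=\int_{-\infty}^te^{A(t-s)}G(s,x(s),y(s-\tau))\,ds.
\end{equation}
Every input has a response, the set $\sP$ is compact, and $\sigma$ is a homeomorphism of $\sP$.
\end{lemma}

\noindent\textbf{Proof.} The method of steps extends a bounded solution on $(-\infty,0]$ to $\R$, and the extension is bounded on each half-line $(-\infty,t_1]$. Letting the initial time tend to $-\infty$ in the variation of constants formula gives (\ref{int}). The supremum $M$ of $\|y\|$ on $(-\infty,t_1]$ therefore satisfies $M\le K(M_G+\ell M)/\omega$, so $M\le M_0$. The bound for $y'$ follows from (\ref{rep}).

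The $M_1$-Lipschitz functions $\R\to\R^n$ bounded by $M_0$ form a compact convex set $\mathscr C$. The right-hand side of (\ref{int}) defines a continuous map $\Gamma_x:\mathscr C\to\mathscr C$. It has a fixed point by the Schauder--Tychonoff theorem, and this is a response to $x$. Finally, (\ref{int}) shows that $\sP$ is closed in $\sA\times\mathscr C$, and periodicity of $G$ gives $\sigma\sP=\sP$. $\square$

\section{Replication of Sensitivity} \label{secsen}

The first two definitions follow \cite{FF}, except that we also keep track of the initial moments $t_0$.

\begin{definition} \label{defsen}
The generator is sensitive if there is $\epsilon_0>0$ such that, for all $x\in\sA$ and $\delta>0$, there are $\overline x\in\sA$ and $t_0<t_1$ with $\|x(t_0)-\overline x(t_0)\|<\delta$ and $\|x(t_1)-\overline x(t_1)\|>\epsilon_0$.
\end{definition}

In \cite{FF} the last inequality is required on an interval of fixed length. The two versions are equivalent, since the inputs have a common Lipschitz constant.

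\begin{definition} \label{defrep}
Given $\epsilon_1,\Delta>0$, a moment $t_0$ is $\delta$-admissible for $y\in\sB$ if there are $\overline y\in\sB$ and a closed interval $J\subset(t_0,\infty)$ of length $\Delta$ such that
$$
\|y(t)-\overline y(t)\|<\delta \ \text{ on } [t_0-\tau,t_0],\qquad \|y(t)-\overline y(t)\|>\epsilon_1\ \text{ on } J.
$$
The replicator replicates sensitivity if, for some $\epsilon_1,\Delta>0$, every $y\in\sB$ has a $\delta$-admissible moment for every $\delta>0$.

It replicates sensitivity with density one if $\epsilon_1,\Delta$ can be chosen so that, for every $\delta>0$, the proportion of $\delta$-admissible moments in $[a,a+r]$ tends to $1$ as $r\to\infty$, uniformly in $a\in\R$ and $y\in\sB$.
\end{definition}

The admissible moments form an open set, and the proportion refers to Lebesgue measure.

\begin{definition} \label{defexp}
Let $\epsilon_0,\chi>0$. An input $x$ is $(\epsilon_0,\chi)$-unstable if for every $\eta>0$ there is $\overline x\in\sA$ such that
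\begin{equation} \label{close}
\|x(t)-\overline x(t)\|\le\eta e^{\chi t}\quad\text{for } t\le0
\end{equation}
and $\sup_{t\in\R}\|x(t)-\overline x(t)\|>\epsilon_0$.

The generator is exponentially sensitive if there is $\epsilon_0>0$ such that, for every ergodic $\sigma$-invariant Borel probability measure on $\sA$, almost every $x$ is $(\epsilon_0,\chi)$-unstable for some $\chi=\chi(x)>0$. If one value of $\chi$ serves in all cases, the generator is exponentially sensitive with rate $\chi$.
\end{definition}

We can now state the main result.

\begin{theorem} \label{main}
Let (D1)--(D3) and (D6) hold, and let the generator be exponentially sensitive. Then system (\ref{rep}) replicates sensitivity with density one. Moreover, if a response has a period that is a multiple of $T$, then every moment is $\delta$-admissible for it, for every $\delta>0$.
\end{theorem}

The proof has three parts. First, divergence of inputs forces divergence of responses, with uniform constants. Second, it is enough to construct nearby responses almost everywhere with respect to each ergodic measure on $\sP$. Third, along almost every pair the variational equation can be solved for exponentially decaying forcing with an arbitrarily small loss in the exponent, and (D6) compensates for this loss.

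\begin{lemma} \label{sep}
Let (D2) and (D3) hold. For every $\epsilon_0>0$ there are $\epsilon_1,\Delta,R>0$ with the following property. If $(x,y),(\overline x,\overline y)\in\sP$ and $\|x(t_1)-\overline x(t_1)\|\ge\epsilon_0$, then $\|y-\overline y\|>\epsilon_1$ on a closed interval of length $\Delta$ contained in $[t_1-R,t_1+R]$.
\end{lemma}

\noindent\textbf{Proof.} We claim that there is an integer $j\ge1$ such that the hypothesis always implies $\|y(s)-\overline y(s)\|>1/j$ for some $s$ with $|s-t_1|\le j$. Otherwise there is a counterexample for each $j$, and after applying a power of $\sigma$ we may assume that its moment $t_1$ lies in $[0,T]$. By compactness, a subsequence converges to two pairs with the same response and different inputs. This contradicts (D3).

Since $y-\overline y$ is $2M_1$-Lipschitz, we can take $\epsilon_1=1/(2j)$, $\Delta=1/(4jM_1)$, $R=j+\Delta$ and the interval $[s,s+\Delta]$. $\square$

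\medskip
We say that $(x,y)\in\sP$ has the \textit{lifting property at rate} $\chi$ if for every $\delta>0$ there is $\eta>0$ such that each $\overline x\in\sA$ satisfying (\ref{close}) has a response $\overline y$ with $\|y(t)-\overline y(t)\|<\delta$ for all $t\le0$.

\begin{lemma} \label{dens}
Let (D1)--(D3) hold and let $\epsilon_0>0$. Suppose that, for every ergodic measure on $\sP$ and almost every $(x,y)$, there is $\chi>0$ such that $x$ is $(\epsilon_0,\chi)$-unstable and $(x,y)$ has the lifting property at rate $\chi$. Then both conclusions of Theorem \ref{main} hold.
\end{lemma}

\noindent\textbf{Proof.} Take $\epsilon_1,\Delta,R$ from Lemma \ref{sep} and fix $\delta>0$. Let $O$ be the set of $(x,y)\in\sP$ for which some $\overline y\in\sB$ satisfies $\|y-\overline y\|<\delta$ on $[-T-\tau,0]$ and $\|y-\overline y\|>\epsilon_1$ on a closed interval of length $\Delta$ in $(0,\infty)$. The set $O$ is open, because the same $\overline y$ serves for all nearby pairs. Since $\sigma\sB=\sB$, the inclusion $\sigma^k(x,y)\in O$ implies that every $t_0\in[(k-1)T,kT]$ is $\delta$-admissible for $y$.

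Let $(x,y)$ and $\chi$ be as in the hypothesis. Choose $\eta$ as in the lifting property, and so small that $\eta e^{L_FR}<\epsilon_0$. There is an input $\overline x$ that satisfies (\ref{close}) and $\|x(t_1)-\overline x(t_1)\|>\epsilon_0$ for some $t_1$. By (\ref{close}) and (\ref{gron}) we have $t_1>R$. The lifting property and Lemma \ref{sep} now give $(x,y)\in O$.

Thus the closed set $Z=\sP\setminus O$ is null for every ergodic measure, and hence for every invariant probability measure. It follows that
\begin{equation} \label{freq}
\lim_{N\to\infty}\ \sup_{p\in\sP}\ \frac1N\,\#\{0\le k<N:\ \sigma^kp\in Z\}=0.
\end{equation}
Indeed, otherwise there are orbit segments of increasing length whose empirical measures give $Z$ mass at least $c>0$. A weak limit of these measures is invariant, and it gives the closed set $Z$ mass at least $c$, a contradiction. Relation (\ref{freq}) is the first conclusion.

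If $(x,y)\in\sP$ and $\sigma^ky=y$ for some $k\ge1$, then $y$ is a response to both $x$ and $\sigma^kx$, so $\sigma^kx=x$ by (D3). The finite orbit of $(x,y)$ carries an ergodic measure and is therefore contained in $O$. This is the second conclusion. $\square$

\medskip
We shall use the semi-invertible multiplicative ergodic theorem in the following form \cite{GR}; see also \cite{FLQ}. Let $\sigma$ be an invertible ergodic transformation of a probability space, and let $E$ be a separable Banach space. Let $\Phi(p)$ be a strongly measurable family of compact operators on $E$, with $\log^+\|\Phi\|$ integrable. Then there is an at most countable set $\Sigma$, the set of Lyapunov exponents, such that for each real $c\notin\Sigma$ and almost every $p$, every $\varphi\in E$ is a sum $\varphi^++\varphi^-$ with the following properties as $k\to\infty$:
\begin{itemize}
\item $\|\Phi(\sigma^{k-1}p)\cdots\Phi(p)\varphi^+\|=O(e^{ck})$;
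\item there are $\varphi_0=\varphi^-,\varphi_{-1},\varphi_{-2},\ldots$ with $\Phi(\sigma^{-k-1}p)\varphi_{-k-1}=\varphi_{-k}$ and $\|\varphi_{-k}\|=O(e^{-ck})$.
\end{itemize}
Here $\varphi^-$ is the component of $\varphi$ in the sum of the Oseledets spaces with exponents greater than $c$.

For $\beta>0$, let $C_\beta$ be the Banach space of continuous functions $z:(-\infty,0]\to\R^n$ with finite norm $\|z\|_\beta=\sup_{t\le0}e^{-\beta t}\|z(t)\|$. For $p=(x,y)\in\sP$, put
$$
B_p(t)=D_yG(t,x(t),y(t-\tau)),\qquad (\cL_pz)(t)=z'(t)-Az(t)-B_p(t)z(t-\tau).
$$
The function $(p,t)\mapsto B_p(t)$ is bounded and continuous, and $B_{\sigma p}(t)=B_p(t+T)$.

\begin{lemma} \label{linear}
Let (D2) and (D6) hold, let $T>\tau$, and let $\nu$ be an ergodic measure on $\sP$. Then $\nu$-almost every $p$ has the following property. For all $0<\beta_0<\beta$ there is $C>0$ such that, for every $h\in C_\beta$, the equation $\cL_pz=h$ has a solution on $(-\infty,0]$ with $\|z\|_{\beta_0}\le C\|h\|_\beta$.
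\end{lemma}

\noindent\textbf{Proof.} Let $E=C([-\tau,0],\R^n)$, and let $\Phi(p):E\to E$ be the solution operator of $\cL_pz=0$ from time $0$ to time $T$. It is compact because $T>\tau$. By the Gronwall inequality it is uniformly bounded and norm continuous in $p$. So the multiplicative ergodic theorem applies.

Fix $\gamma>0$ with $\gamma T\notin\Sigma$. Let $\mathscr H$ be the Banach space of continuous functions $h:\R\to\R^n$ that vanish outside $[-T,T]$, with the supremum norm. For $r\ge1$, let $\sP_r$ be the set of those $p$ for which, for every $h\in\mathscr H$, the equation $\cL_pz=h$ has a solution on $\R$ with
$$
\|z(t)\|\le r\|h\|_\infty e^{\gamma t},\qquad t\in\R.
$$
The sets $\sP_r$ increase with $r$, and they are closed by the Arzel\`a--Ascoli theorem.

\smallskip
\textit{Step 1. Almost every $p$ belongs to some $\sP_r$.} Suppose that the above decomposition holds at $\sigma p$ with $c=\gamma T$. Given $h\in\mathscr H$, let $w$ be the solution of $\cL_pw=h$ that vanishes for $t\le-T$. Decompose its segment $w(T+\cdot)\in E$ as $\varphi^++\varphi^-$.

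The backward orbit of $\varphi^-$, continued forward, defines a solution $z^-$ of $\cL_pz^-=0$ on $\R$. It has the segment $\varphi^-$ at time $T$ and is $O(e^{\gamma t})$ as $t\to-\infty$. The function $z=w-z^-$ solves $\cL_pz=h$. For $t\le-T$ it equals $-z^-$. For $t\ge T$ it is the solution of the homogeneous equation with initial segment $\varphi^+$. Hence $\sup_{t\in\R}e^{-\gamma t}\|z(t)\|<\infty$.

The pairs $(z,h)$ with $h\in\mathscr H$, $\cL_pz=h$ and $\sup_\R e^{-\gamma t}\|z(t)\|<\infty$ form a Banach space under the sum of the two norms. We have shown that its projection to $\mathscr H$ is onto. The open mapping theorem gives $p\in\sP_r$ for some $r$.

\smallskip
\textit{Step 2. There is $Q\ge1$ such that $\sigma^{-1}\sP_r\subset\sP_{Qr}$ for all $r\ge1$.} Let $p\in\sP_r$ and $h\in\mathscr H$ with $\|h\|_\infty\le1$. The function $\widehat h=h(\cdot+T)$ is supported in $[-2T,0]$. Let $w$ be the solution of $\cL_pw=\widehat h$ that vanishes for $t\le-2T$. Fix a $C^1$ function $\rho:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[T-\tau,\infty)$. Then
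$$
h_1=\cL_p(\rho w)-\widehat h
$$
vanishes outside $[0,T]$. By the Gronwall inequality, $\|\rho w\|_\infty\le Q_1$ and $\|h_1\|_\infty\le Q_2$, with constants independent of $p$, $h$ and $r$.

Choose $z_1$ with $\cL_pz_1=h_1$ and $\|z_1(t)\|\le rQ_2e^{\gamma t}$. Then $z=\rho w-z_1$ satisfies
$$
\cL_pz=\widehat h,\qquad \|z(t)\|\le(Q_1e^{2\gamma T}+rQ_2)e^{\gamma t}.
$$
The function $z(\cdot-T)$ solves the equation with operator $\cL_{\sigma^{-1}p}$ and right-hand side $h$. So we may take $Q=1+Q_1e^{2\gamma T}+Q_2$.

\smallskip
\textit{Step 3. For almost every $p$ there are numbers $r_k=e^{o(k)}$ with $\sigma^{-k}p\in\sP_{r_k}$ for all $k\ge0$.} By Steps 1 and 2, finite numbers $r_k$ exist for almost every $p$, and we can choose $r$ with $\nu(\sP_r)>0$. By the Birkhoff theorem, for almost every $p$ the integers $0\le k_1<k_2<\cdots$ with $\sigma^{-k_j}p\in\sP_r$ have a positive density. Hence $k_{j+1}/k_j\to1$. By Step 2 we may take $r_k=rQ^{k-k_j}$ for $k_j\le k<k_{j+1}$, and these numbers grow subexponentially.

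\smallskip
\textit{Step 4. Summation.} Choose a countable dense set of numbers $\gamma>0$ with $\gamma T\notin\Sigma$. Let $p$ satisfy Step 3 for all of them. Given $\beta_0<\beta$, take such a $\gamma$ in $(\beta_0,\beta)$.

Extend $h\in C_\beta$ to $\R$ by the constant $h(0)$, and put
$$
h_k(t)=\max\{0,\,1-|t+kT|/T\}\,h(t),\qquad k\ge0.
$$
Then $\sum_kh_k=h$ on $(-\infty,0]$. Moreover, $h_k(\cdot-kT)\in\mathscr H$ and $\|h_k\|_\infty\le e^{\beta(1-k)T}\|h\|_\beta$. Since $\sigma^{-k}p\in\sP_{r_k}$, there are solutions $z_k$ of $\cL_pz_k=h_k$ with
$$
\|z_k(t)\|\le r_k\|h_k\|_\infty e^{\gamma(t+kT)}\le e^{\beta T}r_ke^{-(\beta-\gamma)kT}\|h\|_\beta\,e^{\gamma t}.
$$
The number $C=e^{\beta T}\sum_kr_ke^{-(\beta-\gamma)kT}$ is finite. The series $z=\sum_kz_k$ converges locally uniformly and, by the equations, so does the series of derivatives. Thus $\cL_pz=h$ on $(-\infty,0]$ and $\|z\|_{\beta_0}\le\|z\|_\gamma\le C\|h\|_\beta$. $\square$

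\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} We may replace $T$ by a multiple $jT>\tau$. Indeed, if $\mu$ is ergodic for $\sigma^j$, then $\overline\mu=j^{-1}\sum_{i<j}\sigma^i_*\mu$ is ergodic for $\sigma$ and $\mu\le j\overline\mu$, so exponential sensitivity is preserved.

An ergodic measure on $\sP$ projects to an ergodic measure on $\sA$. By Lemma \ref{dens}, it therefore suffices to show that a pair $p=(x,y)$ with the property in Lemma \ref{linear} has the lifting property at every rate $\chi>0$.

Put $\beta=\alpha\chi$ and $\beta_0=\beta/(1+\alpha)$, and let $C$ be the corresponding constant of Lemma \ref{linear}. Let $L_4$ be a H\"older constant of $G$ and $D_yG$ on $\Lambda\times\{\|y\|\le M_0+1\}$, with respect to the distance $\|x-\widetilde x\|+\|y-\widetilde y\|$. Given $\delta>0$, choose $0<r<\min\{\delta,1\}$ and then $0<\eta\le r$ so that
\begin{equation} \label{small}
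CL_4(2r)^\alpha\le\frac12,\qquad CL_4\eta^\alpha\le\frac r2.
\end{equation}

Let $\overline x$ satisfy (\ref{close}). The function $y+z$ solves (\ref{rep}) on $(-\infty,0]$ with input $\overline x$ exactly when $\cL_pz=\cN(z)$, where
$$
\cN(z)(t)=G\big(t,\overline x(t),y(t-\tau)+z(t-\tau)\big)-G\big(t,x(t),y(t-\tau)\big)-B_p(t)z(t-\tau).
$$
We have $\|\cN(0)\|_\beta\le L_4\eta^\alpha$. If $\|z\|_{\beta_0},\|\widetilde z\|_{\beta_0}\le r$, then the mean value inequality in $y$ gives
$$
\|\cN(z)(t)-\cN(\widetilde z)(t)\|\le L_4\big(\eta e^{\chi t}+re^{\beta_0t}\big)^\alpha e^{\beta_0t}\|z-\widetilde z\|_{\beta_0},\qquad t\le0.
$$
Since $\beta_0<\chi$ and $(1+\alpha)\beta_0=\beta$, this yields
\begin{equation} \label{nl}
\|\cN(z)-\cN(\widetilde z)\|_\beta\le L_4(2r)^\alpha\|z-\widetilde z\|_{\beta_0}.
\end{equation}

Put $z_0=0$, and use Lemma \ref{linear} to solve successively
$$
\cL_pz_1=\cN(0),\qquad \cL_p(z_{k+1}-z_k)=\cN(z_k)-\cN(z_{k-1}),\quad k\ge1.
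$$
By (\ref{small}), (\ref{nl}) and induction, $\|z_{k+1}-z_k\|_{\beta_0}\le2^{-k-1}r$ and $\|z_k\|_{\beta_0}\le r$. Hence $z_k$ converges in $C_{\beta_0}$ to a function $z$ with $\|z\|_{\beta_0}\le r$. Passing to the limit in the integrated form of $\cL_pz_{k+1}=\cN(z_k)$, we obtain $\cL_pz=\cN(z)$.

By Lemma \ref{basic}, $y+z$ extends to a response $\overline y$ to $\overline x$. It satisfies $\|y(t)-\overline y(t)\|\le r<\delta$ for $t\le0$. $\square$

\medskip
Without differentiability, the instability of the generator still permits gains far beyond (\ref{old}).

\begin{theorem} \label{lip}
Let (D1)--(D5) hold, and let the generator be exponentially sensitive with rate $\chi$. If
\begin{equation} \label{thr}
KL_3<(\omega+\chi)e^{\chi\tau},
\end{equation}
then both conclusions of Theorem \ref{main} hold.
\end{theorem}

\noindent\textbf{Proof.} Let $(x,y)\in\sP$ and let $\overline x$ satisfy (\ref{close}). For $z\in C_\chi$ define
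$$
\Pi z(t)=\int_{-\infty}^te^{A(t-s)}\big[G(s,\overline x(s),y(s-\tau)+z(s-\tau))-G(s,x(s),y(s-\tau))\big]\,ds.
$$
Then
$$
\|\Pi0\|_\chi\le\frac{KL_2\eta}{\omega+\chi},\qquad \|\Pi z-\Pi\widetilde z\|_\chi\le q\|z-\widetilde z\|_\chi,\qquad q=\frac{KL_3e^{-\chi\tau}}{\omega+\chi}<1.
$$
So $\Pi$ has a fixed point $z$ with $\|z\|_\chi\le KL_2\eta/((\omega+\chi)(1-q))$. By Lemma \ref{basic}, $y+z$ extends to a response to $\overline x$. Thus every pair has the lifting property at rate $\chi$, and Lemma \ref{dens} applies. $\square$

\medskip
The last theorem of this section concerns arbitrary sensitive generators.

\begin{theorem} \label{uni}
Let (D1)--(D3) hold, let the generator be sensitive, and suppose that each input has only one response. Then system (\ref{rep}) replicates sensitivity. In particular, a sensitive generator is replicated whenever (D1), (D3) and (D5) hold and $KL_3<\omega$.
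\end{theorem}

\noindent\textbf{Proof.} Let $\phi_x$ be the response to $x$. The projection $\sP\to\sA$ is a continuous bijection of compact metrizable spaces. Hence $x\mapsto\phi_x$ is uniformly continuous, and it commutes with $\sigma$. Given $\delta>0$, there are thus $N,\eta>0$ such that $\|x-\overline x\|<\eta$ on $[-N,N]$ implies $\|\phi_x-\phi_{\overline x}\|<\delta$ on $[-\tau,T]$.

Take $\epsilon_0$ from Definition \ref{defsen} and $\epsilon_1,\Delta,R$ from Lemma \ref{sep}. Choose $\delta_0>0$ with $\delta_0e^{L_F(N+T)}<\eta$ and $\delta_0e^{L_FR}<\epsilon_0$. For $x\in\sA$, let $\overline x,t_0,t_1$ be given by Definition \ref{defsen} for $\delta_0$, and let $kT\le t_0<(k+1)T$.

By (\ref{gron}), $\|\sigma^kx-\sigma^k\overline x\|<\eta$ on $[-N,N]$, so $\|\phi_x-\phi_{\overline x}\|<\delta$ on $[t_0-\tau,t_0]$. Inequality (\ref{gron}) also gives $t_1>t_0+R$. By Lemma \ref{sep}, $t_0$ is $\delta$-admissible for $\phi_x$.

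If (D5) holds with $KL_3<\omega$, then (D2) holds. By (\ref{int}), two responses to one input satisfy $\|y-\overline y\|_\infty\le(KL_3/\omega)\|y-\overline y\|_\infty$, so they coincide. $\square$

\section{Optimality of the Conditions} \label{secopt}

The replicators constructed in this section satisfy (D1)--(D5), with $\ell=0$, as well as (\ref{lower}). Thus they satisfy every hypothesis of \cite{FF} except (\ref{old}). In both constructions $A=-\omega I$, so that $K=1$.

\begin{theorem} \label{cex1}
Let (D1) hold and let $\sA$ contain a $T$-periodic solution $x^*$. Let $\chi>0$ be such that
\begin{equation} \label{slow}
\inf_{t\le0}e^{-\chi t}\|x(t)-x^*(t)\|>0\qquad\text{for each } x\in\sA\setminus\{x^*\}.
\end{equation}
Then for all $\omega,\tau>0$ there is a replicator with $KL_3=(\omega+\chi)e^{\chi\tau}$ that does not replicate sensitivity.
\end{theorem}

By (\ref{gron}), condition (\ref{slow}) always holds with $\chi=L_F$. So every generator with a $T$-periodic solution has a Lipschitz replicator that fails.

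\medskip
\noindent\textbf{Proof.} Put $L=(\omega+\chi)e^{\chi\tau}$, $c_k=1-2^{-k}$ and $b_k=\omega(c_{k+1}-c_k)/L$ for $k\ge0$. Define $g(v)=0$ for $v\le0$, $g(v)=\omega$ for $v\ge1$, and
$$
g(v)=\omega c_k+L\min\{v-c_k,\,b_k\}\qquad\text{for } c_k\le v\le c_{k+1}.
$$
Since $L>\omega$, this is a well-defined, bounded, nondecreasing and $L$-Lipschitz function with $g(c_k)=\omega c_k$. For $y=(u,v)\in\R^m\times\R$, consider the replicator
\begin{equation} \label{stair}
u'(t)=-\omega u(t)+x(t),\qquad v'(t)=-\omega v(t)+g(v(t-\tau))+\|x(t)-x^*(t)\|.
\end{equation}

We claim that every response to an input $x\ne x^*$ satisfies $v\ge1$ on $\R$. By (\ref{int}), $v\ge0=c_0$. Suppose that $v\ge c_k$ on $\R$, and put $w=v-c_k$. Fix $t_1\in\R$. By (\ref{slow}) and (\ref{gron}), there is $c>0$ with $\|x(t)-x^*(t)\|\ge(\omega+\chi)ce^{\chi t}$ for $t\le t_1$. Since $g(c_k+w)\ge\omega c_k+L\min\{w,b_k\}$, formula (\ref{int}) gives
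\begin{equation} \label{climb}
w(t)\ge L\int_0^\infty e^{-\omega s}\min\{w(t-s-\tau),\,b_k\}\,ds+ce^{\chi t},\qquad t\le t_1.
\end{equation}
For $a\ge0$ let $f_a(t)=\min\{ae^{\chi t},b_k\}$. Note that $f_a(t-s-\tau)\ge e^{-\chi(s+\tau)}f_a(t)$ for $s\ge0$. If $w\ge f_a$ on $(-\infty,t_1]$, then (\ref{climb}) yields, on the same half-line,
$$
w(t)\ge\frac{Le^{-\chi\tau}}{\omega+\chi}f_a(t)+ce^{\chi t}=f_a(t)+ce^{\chi t}\ge f_{a+c}(t).
$$
Starting from $a=0$ and iterating, we obtain $w\ge b_k$ on $(-\infty,t_1]$. One more application of (\ref{climb}) gives $w\ge Lb_k/\omega=c_{k+1}-c_k$ there. As $t_1$ is arbitrary, $v\ge c_{k+1}$ on $\R$. The claim follows by induction.

Let $u^*$ be the unique bounded solution of the first equation in (\ref{stair}) with input $x^*$. For each $k\ge1$, the function $y_k=(u^*,c_k)$ is a response to $x^*$. Suppose that $\overline y=(\overline u,\overline v)\in\sB$ is within $2^{-k-1}$ of $y_k$ on some interval $[t_0-\tau,t_0]$. Then $\overline v(t_0)<1$, so the input of $\overline y$ is $x^*$ and $\overline u=u^*$.

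Furthermore, $c_{k-1}\le\overline v\le c_{k+1}$ on $[t_0-\tau,t_0]$. Since $g$ is nondecreasing and $g(c_j)=\omega c_j$, the method of steps shows that these inequalities persist for all $t\ge t_0$. Hence $\|y_k(t)-\overline y(t)\|\le2^{-k}$ for $t\ge t_0$. As $k$ is arbitrary, no $\epsilon_1>0$ satisfies Definition \ref{defrep}. $\square$

\medskip
To see that (\ref{thr}) is optimal for each $\chi$, $\omega$ and $\tau$, take the generator
$$
x_1'=x_2,\qquad x_2'=\chi^2(x_1-2x_1^3).
$$
Let $\sA$ consist of $x^*=0$ and the homoclinic solutions with $x_1(t)=\pm\operatorname{sech}\chi(t-s)$, $s\in\R$. The only invariant probability measure is concentrated at $x^*$. Letting $s\to\infty$ shows that $x^*$ is $(1/2,\chi)$-unstable. So this generator is exponentially sensitive with rate $\chi$, and it satisfies (\ref{slow}) with the same $\chi$.

The next result shows that the inequality in Theorem \ref{uni} is optimal, and that ordinary sensitivity is not enough in Theorem \ref{main}.

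\begin{theorem} \label{cex2}
For all $\omega,\tau>0$ there are a sensitive generator and a replicator, both of class $C^\infty$, such that $KL_3=\omega$ and sensitivity is not replicated.
\end{theorem}

\noindent\textbf{Proof.} Identify $\R^2$ with $\mathbb C$ and take the generator $x'=i|x|^2x$, with $\sA$ the set of all solutions in $\Lambda=\{1\le|x|\le2\}$. These are $x(t)=re^{i(r^2t+\theta)}$. Two solutions with different radii eventually have opposite arguments, so the generator is sensitive.

Choose a bounded $C^\infty$ function $g$ with $0\le g'\le\omega$ and $g(v)=\omega v$ on $[-1,1]$. Then $g(v)\ge\omega v$ for all $v\le1$. Consider the replicator
$$
u'(t)=-\omega u(t)+x(t),\qquad v'(t)=-\omega v(t)+g(v(t-\tau))+|x(t)|^2-1.
$$
The function $y(t)=(e^{it}/(\omega+i),0)$ is a response to $e^{it}$.

Suppose that $\overline y=(\overline u,\overline v)\in\sB$ is within $\delta<1$ of $y$ on $[t_0-\tau,t_0]$. Let $r$ be the radius of its input, and let $v_0=\inf_\R\overline v$. Formula (\ref{int}) gives $\omega v_0\ge g(v_0)+r^2-1$. Since $v_0<1$, this forces $r=1$.

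Consequently $\overline u(t)=e^{i(t+\theta)}/(\omega+i)$, and its distance from the first component of $y$ is a constant smaller than $\delta$. By the method of steps, $|\overline v(t)|\le\delta$ for all $t\ge t_0$. Thus $\|y(t)-\overline y(t)\|\le\sqrt2\,\delta$ for $t\ge t_0$, and no $\epsilon_1>0$ satisfies Definition \ref{defrep}. $\square$

\section{Replication of Period-Doubling Cascade} \label{secpd}

In the terminology of \cite{FF}, a period-doubling cascade is replicated if each periodic input has a response with the same period. As there, we consider periods that are multiples of $T$. This property needs no smallness condition either. The fixed point argument is classical (compare \cite[Section 5]{Fen17}), and we record it to combine it with the preceding results.

\begin{lemma} \label{per}
Let (D2) and (D3) hold. If $x\in\sA$ is $kT$-periodic, then it has a $kT$-periodic response. The least multiple of $T$ that is a period is the same for this response and for $x$.
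\end{lemma}

\noindent\textbf{Proof.} The map $\Gamma_x$ from the proof of Lemma \ref{basic} preserves the compact convex set of $kT$-periodic elements of $\mathscr C$, so it has a fixed point $y$ there. If $\sigma^jy=y$, then $y$ is a response to both $x$ and $\sigma^jx$, and (D3) gives $\sigma^jx=x$. $\square$

\medskip
Chaos is understood in \cite{FF} as sensitivity together with infinitely many unstable periodic solutions in a compact region. Lemma \ref{per} and the second conclusion of Theorem \ref{main} give the following.

\begin{corollary} \label{chaos}
Assume the hypotheses of Theorem \ref{main} or of Theorem \ref{lip}. If $\sA$ contains infinitely many solutions whose periods are multiples of $T$, then $\sB$ is sensitive and contains infinitely many periodic solutions, all lying in $\{\|y\|\le M_0\}$. These are unstable within $\sB$, with common constants $\epsilon_1$ and $\Delta$.
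\end{corollary}

\section{Examples} \label{secex}

We verify exponential sensitivity for two standard sources of chaos.

\subsection{Example 1}

Let $\Lambda$ be the attractor of the Lorenz system
$$
x_1'=10(x_2-x_1),\qquad x_2'=28x_1-x_2-x_1x_3,\qquad x_3'=x_1x_2-\tfrac83x_3.
$$
Let $\sA$ be the set of solutions in $\Lambda$, and denote the flow by $X_t$. We use three known facts.
\begin{enumerate}
\item[(a)] The set $\Lambda$ is a singular-hyperbolic attractor containing the origin \cite{Tu,APPV}. In particular, $\Lambda=\bigcap_{t\ge0}X_t(U)$ for a neighborhood $U$ of $\Lambda$, and $DX_t$ expands area at a uniform exponential rate on an invariant two-dimensional bundle over $\Lambda$.
\item[(b)] The flow on $\Lambda$ is expansive \cite[Theorem A]{APPV}. In particular, there is $\epsilon_0>0$ such that $x,\overline x\in\sA$ and $\sup_\R\|x-\overline x\|\le\epsilon_0$ imply $\overline x=x(\cdot+s)$ for some $s$.
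\item[(c)] Let an ergodic measure of a $C^2$ diffeomorphism $f$ have compact support and a positive Lyapunov exponent. Then almost every point $\xi$ lies on a manifold of positive dimension whose points $\overline\xi$ satisfy $\|f^{-k}\xi-f^{-k}\overline\xi\|\le C\lambda^k\|\xi-\overline\xi\|$ for all $k\ge0$, where $C>0$ and $0<\lambda<1$ may depend on $\xi$. This is the unstable manifold theorem \cite{Ru79}.
\end{enumerate}

Fix $T>0$ and an ergodic measure of $f=X_T$ on $\Lambda$. By (a) it has a positive exponent. Almost every $\xi$ satisfies (c) and is recurrent under $f^{-1}$. Let $x$ be the solution with $x(0)=\xi$, and let $\overline x$ start at a point $\overline\xi\ne\xi$ of the manifold in (c).

If $\overline\xi$ is close enough to $\xi$, then (\ref{close}) holds with $\chi=T^{-1}\ln(1/\lambda)$ and any prescribed $\eta$. In particular $\overline x(t)\in U$ for $t\le0$, so $\overline x\in\sA$ by (a).

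Suppose that $\sup_\R\|x-\overline x\|\le\epsilon_0$. Then $\overline x=x(\cdot+s)$ by (b). Choose $k_j\to\infty$ with $x(-k_jT)\to\xi$. Then $\overline x(-k_jT)\to X_s\xi=\overline\xi$, and (\ref{close}) gives $\overline\xi=\xi$, a contradiction. Hence the Lorenz attractor is exponentially sensitive, for every $T$.

Now take $T=2\pi$ and the replicator
\begin{equation} \label{ex1}
\begin{aligned}
y_1'(t)&=-4.5y_1(t)+a\tanh y_2(t-\tau)+1.7x_1(t),\\
y_2'(t)&=-2.8y_2(t)+b\sin y_1(t-\tau)-1.5x_2(t),\\
y_3'(t)&=-3.6y_3(t)+0.8x_3(t)+0.1\cos t.
\end{aligned}
\end{equation}
The case $a=0.3$, $b=0.4$, $\tau=0.25$ is the first example of \cite{FF}. With $K=1$ and $\omega=2.8$, inequality (\ref{old}) reads $\max\{|a|,|b|\}<1.4e^{-1.4\tau}$. On the other hand, (D1)--(D3) and (D6) hold for all values of the parameters. By Theorem \ref{main}, system (\ref{ex1}) replicates sensitivity with density one for all $a,b\in\R$ and all $\tau>0$.

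This range includes systems with several responses to one input. If $ab>12.6$, then the bounded map $y_1\mapsto\frac a{4.5}\tanh\big(\frac b{2.8}\sin y_1\big)$ has slope greater than $1$ at its fixed point $0$. It therefore has a positive fixed point, and the zero input has more than one response.

Since $\Lambda$ contains an equilibrium, Theorem \ref{cex1} also applies. The same generator thus has Lipschitz replicators that do not replicate its sensitivity.

\subsection{Example 2}

Consider the Duffing system
$$
x_1'=x_2,\qquad x_2'=x_1-x_1^3+\varepsilon(\cos t-cx_2).
$$
For small $c>0$ and sufficiently small $\varepsilon>0$, its period map has a transversal homoclinic point. Hence some iterate of that map has a hyperbolic invariant set conjugate to the full shift on two symbols \cite[Sections 4.5 and 5.3]{GH}. Let $T$ be the corresponding multiple of $2\pi$, and let $\sA$ consist of the solutions that start in this set.

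There are $C>0$ and $0<\lambda<1$ such that two points whose codes agree at the places $|j|\le k$ are at most $C\lambda^k$ apart. There is also $\epsilon_0>0$ such that points with different zeroth symbols are more than $\epsilon_0$ apart. Given $x\in\sA$, change one symbol of its code, at a place $N>0$. The resulting solution $\overline x$ satisfies
$$
\|x(NT)-\overline x(NT)\|>\epsilon_0,\qquad \|x(jT)-\overline x(jT)\|\le C\lambda^{N-j-1}\quad\text{for } j<N.
$$
Letting $N\to\infty$ and using (\ref{gron}), we see that every input is $(\epsilon_0,\chi)$-unstable with $\chi=T^{-1}\ln(1/\lambda)$. The same argument applies to any horseshoe.

As the replicator take the scalar equation of Ikeda type
\begin{equation} \label{ex2}
y'(t)=-\omega y(t)+a\sin y(t-\tau)+x_1(t).
\end{equation}
Inequality (\ref{lower}) fails, since $x_2$ does not enter (\ref{ex2}). Nevertheless (D3) holds, because a response determines $x_1$, and hence also $x_2=x_1'$. By Corollary \ref{chaos}, equation (\ref{ex2}) is chaotic in the sense of \cite{FF} for all $\omega>0$, $a\in\R$ and $\tau>0$.

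\section{Conclusions} \label{seccon}

Replication of sensitivity does not require the replicator to be stable or its response to be unique. For generators such as the Lorenz attractor and horseshoes, dissipativity, distinguishability of the inputs and $C^{1+\alpha}$ smoothness are enough. For Lipschitz couplings the optimal condition is $KL_3<(\omega+\chi)e^{\chi\tau}$, and for general sensitive generators it is $KL_3<\omega$. The proof of Theorem \ref{main} uses H\"older continuity of $D_yG$ to absorb a subexponential loss in the linear estimate. We do not know whether that theorem remains true when $D_yG$ is only continuous.

\end{document}
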